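# Split generation in Lagrangian Floer theory via a residue formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abouzaid, Fukaya, Oh, Ohta and Ono showed that a finite set of Lagrangian branes in a closed symplectic manifold split-generates every other brane once its open-closed map hits the unit. They also showed that its Hochschild homology and cohomology then agree with quantum cohomology. We give a shorter proof in the same generality. Homotopy units and bounding cochains are first removed by algebra. The remaining geometry is one residue formula, applied to annuli and to discs with two interior points.

## 1. Introduction

The paper [AFOOO] constructs the Fukaya category of a finite set of Lagrangians in an arbitrary closed symplectic manifold, and extends to it the generation criterion of [A]. The proof there rests on four geometric theorems: the duality of the open-closed and closed-open maps, the unitality and the multiplicativity of the latter, and the Cardy relation. Smoothness of the category is then obtained with quilts. We replace these by one argument with Stokes' theorem and one factorisation of the Mukai pairing.

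### Summary of the results

Fix a closed symplectic manifold $(X,\omega)$ of dimension $2n$, a bulk class $\mathfrak b$ and a background class. Let $\Lambda$ be the Novikov field over $\mathbb R$ or $\mathbb C$, and let $*$ be the bulk-deformed quantum product on $H^*(X;\Lambda)$.

A *brane* is a relatively spin, self-transversal immersed Lagrangian with a weak bounding cochain. Let $\mathbf L$ be a finite set of branes whose Lagrangians pairwise coincide or are transversal. Those with potential value $\lambda$ form an $A_\infty$ category $\mathcal L_\lambda$ over $\Lambda$. The open-closed and closed-open maps are
$$\mathfrak p:\bigoplus_\lambda HH_*(\mathcal L_\lambda)\to H^*(X;\Lambda),\qquad \mathfrak q:H^*(X;\Lambda)\to\prod_\lambda HH^*(\mathcal L_\lambda).$$

**Theorem 1.1** ([AFOOO, Theorems 1.7, 1.8, 1.14, 1.16]). *Suppose that $1$ lies in the image of $\mathfrak p$. This holds whenever $\mathfrak q$ is injective.*

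1. *Let $U$ be another brane, with potential value $\lambda$, and let $\mathcal F_\lambda$ be the category obtained by adding it to $\mathcal L_\lambda$. Then $D^\pi(\mathcal L_\lambda)\to D^\pi(\mathcal F_\lambda)$ is an equivalence. If $HF(U,U)\ne0$, then $\lambda$ is the potential value of a member of $\mathbf L$.*
2. *Every $\mathcal L_\lambda$ is cohomologically smooth.*
3. *The maps $\mathfrak p$ and $\mathfrak q$ are isomorphisms.*

We deduce this from two identities. Let $\mathbf U$ be a second finite set of branes, transversal to $\mathbf L$, with categories $\mathcal U_{\lambda'}$. The pairing $Z$ is defined in Section 3.

**Theorem 1.2.** *For homogeneous $x\in HH_*(\mathcal L_\lambda)$, $y\in HH_*(\mathcal U_{\lambda'})$ and $g,a\in H^*(X;\Lambda)$,*
$$\int_X\mathfrak p(x)\wedge\mathfrak p(y)=\pm Z(x,y),\tag{1.1}$$
$$\int_X(g*a)\wedge\mathfrak p(x)=\pm\int_Xg\wedge\mathfrak p(\mathfrak q(a)\cap x).\tag{1.2}$$
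*The signs depend only on $n$ and on the parities of the arguments.*

Both identities also appear in [AFOOO]. In our proof each moduli space maps to the closed unit disc. The left side is the residue of an angle form at the centre. The right side is the jump of a primitive of that form along the boundary circle.

**Remark 1.3 (what is assumed).** We do not rebuild the objects occurring in Theorem 1.1. The constructions of $\mathcal L_\lambda$, $\mathfrak p$ and $\mathfrak q$ are those of [AFOOO, §§7–16], recalled in Subsection 2.1. We also use the general theory of Kuranishi structures and Hamiltonian invariance, as stated in Subsection 2.2. No result of [AFOOO, §§17–26], where the original proof is given, is used. We do not determine the signs in Theorem 1.2, since they are not needed.

### Related results

- The criterion and the use of annuli are due to Abouzaid [A].
- The algebra in Part 1 is a rearrangement of known arguments. Sanda [Sa] derives generation from the Mukai pairing. Ganatra [G1, G2] shows that the criterion implies smoothness, and the use of the module structure to prove surjectivity is his. Shklyarov [Sk] proves that the pairing is perfect for smooth proper algebras, and [GPS] uses this to prove injectivity.
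- The proofs of the Cardy relation in [A, Sh] follow a path in the moduli space of annuli. In a virtual setting, the fibres over nodal curves are not cut out transversally. This is handled by a limiting argument in [AFOOO], and by resolution of singularities in [HH]. We take no fibres, and integrate forms over entire moduli spaces. Angle forms are used in this way, on configuration spaces, by Kontsevich [K].

Our contribution is the argument of Section 5 together with the reduction in Lemma 4.2. Because of that reduction, the new perturbations need not be compatible with forgetful maps or with sphere bubbling.

### Outline of the paper

Section 2 fixes conventions. Part 1 factors the pairing $Z$ through a truncated bar complex. Part 2 proves Theorem 1.2, with orientations treated last. Part 3 deduces Theorem 1.1.

## 2. Notations and conventions

### 2.1. Categories of Lagrangians

By *data* on a moduli space of stable maps we mean a Kuranishi structure on its outer collaring, together with a CF-perturbation transversal to zero. Data allow forms to be integrated.

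The degree zero part of $\mathfrak b$ only shifts the potential values, and we omit it. Write $\mathfrak b=\mathfrak b_2+\mathfrak b_+$, where $\mathfrak b_2$ is the part of degree two and valuation zero. Let $\theta$ denote the chosen primitives of $-\mathfrak b_2$ on the Lagrangians. On maps $u$ with marked points labelled by inputs, and with $\ell$ further interior points, the integrand is
$$\Theta=\frac{T^{\omega(u)}}{\ell!}\exp\Big(\int u^*\mathfrak b_2+\int_\partial u^*\theta\Big)\prod \mathrm{ev}^*(\text{inputs})\wedge\prod\mathrm{ev}^*\mathfrak b_+ .$$
Integrals are always summed over $\ell$ and over all components. The integrand is multiplicative under degeneration, and $d\Theta$ is obtained by applying the twisted de Rham differential to the inputs.

The construction has three stages.

**(C1)** There is a curved category $\mathcal C$ whose morphisms are forms on $\tilde L\times_X\tilde L'$. Its operations $\mathfrak m$, and the cochain $\mathfrak q(a)$, push $\Theta$ forward from moduli spaces $\mathcal M$ of discs to a boundary point. They use *disc data*, for which evaluation at that point is submersive. The map $\mathfrak p$ pushes forward to an interior point, from spaces $\mathcal M^{\mathfrak p}$ with *$\mathfrak p$-data*, for which evaluation at that point is submersive. On each boundary face the data are fibre products, with disc data on every factor not containing the interior output.

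**(C2)** One adjoins to each object a strict unit $\mathbf e^+$ and an element $\mathbf f$ with $d\mathbf f=\mathbf e^+-1$. This gives $\mathcal C^+\supset\mathcal C$. The maps $\mathfrak p,\mathfrak q$ extend and are *normalised*: they vanish when $\mathbf e^+$ occupies a bar position.

**(C3)** One inserts the bounding cochains, which makes the curvature $\lambda\mathbf e^+$, and transfers everything along a quasi-isomorphism $\mathfrak f$ from the canonical model. This model has finite rank over the Novikov ring $\Lambda_0$, and $\mathcal L_\lambda$ is obtained by tensoring with $\Lambda$. The transfer leaves the spaces $CF(L,U)$ of transversal pairs unchanged.

Data are chosen only up to a finite order, and different orders are related by pseudo-isotopies compatible with $\mathfrak p$ and $\mathfrak q$. The numbers in Theorem 1.2 are invariant under these. It therefore suffices to argue modulo $T^E$ for each $E$, with one finite system of data.

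### 2.2. Kuranishi structures

We use the following general results.

**(K1)** A choice of obstruction spaces gives a Kuranishi structure with corners [FOOO3, Theorem 7.1], [FOOO4]. A chart has one coordinate $z$ for each node, non-negative real at a boundary node and complex at an interior one. The usual gluing parameter $t$ is a smooth function of $z$, flat at $0$, with $\arg t=\arg z$.

**(K2)** Data given on the boundary faces, and agreeing on the corners, extend over the whole space [FOOO3, Theorem 11.1], [FOOO2, Propositions 7.59, 17.73]. Away from a collar on which it is prescribed, the perturbation can be chosen so that its derivative in the parameter direction is onto [FOOO2, Chapter 12].

**(K3)** Stokes' theorem holds, and integrals over fibre products can be computed iteratively [FOOO2, Theorems 9.28, 10.21].

The reference [FOOO3] is written for discs. Its construction is local on the domain, and we apply it to annuli as well, as [AFOOO] does; see also [L].

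We use two other standard facts. First, $1*a=a$ and $\int g*a=\int g\wedge a$ [FO]. Second, a brane is quasi-isomorphic over $\Lambda$ to its image under a Hamiltonian isotopy [FOOO1, Theorem G], [F, §15].

### 2.3. Hochschild complexes

Gradings are modulo $2$, shifts are suppressed, and signs follow the Koszul rule. A Hochschild chain is a cyclic word $x=x_0\otimes\dots\otimes x_k$ with distinguished letter $x_0$. We call $k$ its length and write $\delta$ for the differential.

For a bimodule $Q$, the group $HH^*(\mathcal B;Q)$ consists of the derived bimodule morphisms $\mathcal B\to Q$. Since $CH_*(\mathcal B)^\vee=CH^*(\mathcal B;\mathcal B^\vee)$, a linear functional on $HH_*(\mathcal B)$ is the same thing as a morphism $\mathcal B\to\mathcal B^\vee$. A class $\alpha\in HH^*(\mathcal B)$ is an endomorphism of the diagonal. It acts on Hochschild homology by
$$\alpha\cap x=\sum\pm\,\mathfrak m(\dots,\alpha(\dots),\dots,x_0,\dots)\otimes\cdots .$$

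# Part 1. Homological algebra

## 3. The pairing $Z$ and split generation

Let $\mathcal A,\mathcal B$ be strictly unital $A_\infty$ categories over $\Lambda$, with finitely many objects and finite-dimensional morphism spaces. Let $M$ be a finite-dimensional $\mathcal A$-$\mathcal B$ bimodule of *curvature* $c\in\Lambda$. This means that the bimodule relations hold, except that $\mathfrak m_1^2=c$. Our example is $M=CF(\mathbf L_\lambda,\mathbf U_{\lambda'})$, for which $c=\pm(\lambda-\lambda')$.

Form the $\mathcal A$-bimodule $\mathcal E$ and the $\mathcal B$-bimodule $\mathcal P$:
$$\mathcal E=\operatorname{Hom}_{\mathcal B}(M,M),\qquad \mathcal P=M^\vee\otimes_{\mathcal A}M=\bigoplus_{d\geq 0}M^\vee\otimes\mathcal A[1]^{\otimes d}\otimes M.$$
Neither is curved, because the two curvatures cancel. Let $\mathcal P_N\subset\mathcal P$ be the sub-bimodule $d\le N$.

The action of $\mathcal A$ is a morphism $\rho:\mathcal A\to\mathcal E$. The action of $\mathcal B$ is a morphism $\mathcal B\to\operatorname{Hom}_{\mathcal A}(M,M)=\mathcal P^\vee$, whose adjoint we call $\mu:\mathcal P\to\mathcal B^\vee$. Reordering tensor factors identifies the chains of length at most $N$ in $CH_*(\mathcal A;\mathcal E)$ with $CH^*(\mathcal B;\mathcal P_N)$, and the two differentials consist of the same terms. We obtain chain maps
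$$CH_*(\mathcal A)\xrightarrow{\ \rho\ }CH_*(\mathcal A;\mathcal E)=\bigcup_N CH^*(\mathcal B;\mathcal P_N)\xrightarrow{\ \kappa\ }CH^*(\mathcal B;\mathcal P)\xrightarrow{\ \mu\ }CH_*(\mathcal B)^\vee,\tag{3.1}$$
where $\kappa$ is the inclusion. Denote the composite by $x\mapsto Z(x,-)$. Explicitly,
$$Z(x,y)=\sum\pm\operatorname{str}_M\big(\mathfrak m(\mathbf x'',-,\mathbf y')\circ\mathfrak m(\mathbf x',-,\mathbf y'')\big).\tag{3.2}$$
The sum runs over the ways to cut $x$ into an arc $\mathbf x'$ containing $x_0$ and a complementary arc $\mathbf x''$, and likewise for $y$.

Formula (3.2) is also a chain map for curved categories of infinite rank, provided $M$ has finite rank. Indeed, the bimodule relation turns $Z\circ\delta$ into the supertrace of a commutator.

**Lemma 3.1.** *If $x$ is a cycle of length at most $N$, then the morphism $Z(x,-):\mathcal B\to\mathcal B^\vee$ factors through $\mu:\mathcal P_N\to\mathcal B^\vee$. If $c\neq0$, it is zero.*

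*Proof.* The map $\rho$ does not increase length, so the first claim follows from (3.1). Filter $\mathcal P_N$ by $d$. On each quotient the differential $\partial$ is the tensor product of the operators $\mathfrak m_1$. If $h$ denotes $\mathfrak m_1$ acting on the last factor, then $\partial h+h\partial=2c$. So $\mathcal P_N$ is acyclic when $c\ne0$. ∎

**Proposition 3.2.** *Let $\mathcal A,\mathcal B$ be full subcategories of a finite-dimensional category $\mathcal F$ with $\mathcal F\simeq\mathcal F^\vee$ as bimodules. Let $M$ be the restriction of the diagonal of $\mathcal F$. Suppose that $Z(\sigma,-):\mathcal B\to\mathcal B^\vee$ is a quasi-isomorphism for some cycle $\sigma$ of $\mathcal A$.*

1. *Every object of $\mathcal B$ is split-generated by $\mathcal A$.*
2. *If $\mathcal A$ and $\mathcal B$ have the same objects up to quasi-isomorphism, then both are smooth, and $Z$ induces an isomorphism $HH_*(\mathcal A)\to HH_*(\mathcal B)^\vee$.*

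*Proof.* Let $N$ bound the length of $\sigma$. By Lemma 3.1, the morphism $\mu:\mathcal P_N\to\mathcal B^\vee\simeq\mathcal B$ has a right inverse.

(1) The formulas for $\mathcal P_N$ and $\mu$ make sense over all of $\mathcal F$. For $U\in\mathcal B$ they give a map of $\mathcal F$-modules
$$\mathcal P_N(U,-)\to\mathcal F^\vee(U,-)\simeq\mathcal F(U,-).$$
At the object $U$ this map is onto in cohomology. By Yoneda's lemma, a preimage of the unit defines a right inverse.

The quotients of the filtration of $\mathcal P_N(U,-)$ are finite sums of modules $V\otimes\mathcal F(A,-)$, with $A\in\mathcal A$ and $V$ a finite-dimensional complex. Since the Yoneda embedding is fully faithful, $U$ is a summand of a twisted complex over $\mathcal A$.

(2) The $\mathcal B$-modules $M(A,-)$ and $M^\vee(-,A)\simeq\mathcal F(-,A)$ are now representable. Hence $\mathcal P_N$ is a perfect bimodule, and so is its retract $\mathcal B$. Thus $\mathcal B$ and $\mathcal A$ are smooth.

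Because $\mathcal B$ is perfect, $HH^*(\mathcal B;-)$ commutes with direct sums, and hence with increasing unions. So $\kappa$ is a quasi-isomorphism. The map $\rho$ and the adjoint of $\mu$ are quasi-isomorphisms by Yoneda's lemma. All the arrows in (3.1) are therefore quasi-isomorphisms. ∎

# Part 2. Floer theory of closed and open strings

## 4. The trace, units and bounding cochains

Put $\tau(x)=\int_X\mathfrak p(x)$. We need only its leading term.

**Lemma 4.1.** *Let $\mathcal F$ be the category of a finite set of branes with a common potential value. Then $\tau:\mathcal F\to\mathcal F^\vee$ is a quasi-isomorphism. In particular, $\alpha\mapsto\tau(\alpha\cap-)$ is an isomorphism $HH^*(\mathcal F)\to HH_*(\mathcal F)^\vee$.*

*Proof.* The linear term of this morphism is the pairing $(v,w)\mapsto\pm\tau(\mathfrak m_2(v,w))$, on free $\Lambda_0$-modules of finite rank. Modulo the maximal ideal, only constant maps contribute. Those without insertions give the Poincaré pairing of $\tilde L\times_X\tilde L'$, up to sign.

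The valuation zero terms of $\mathfrak b_+$ have degree greater than two, and those of the inserted bounding cochains have degree greater than one. Inserting them therefore raises the degree. The reduced matrix is thus block triangular, with the Poincaré pairing as its diagonal blocks. So the linear term is invertible over $\Lambda_0$. ∎

Let $\widehat{CH}(\mathcal C)$ be the Hochschild complex of the curved category $\mathcal C$, completed $T$-adically, with exponents in a discrete monoid. We also allow, at each energy level, infinite sums of words whose total shifted degree tends to $+\infty$. For this purpose, give the two generators at an intersection point integer degrees with sum $n$. By the dimension formula, the integrals considered below vanish on words of large degree at any fixed energy, so they are defined on this completion.

Let $\overline{CH}(\mathcal C^+)$ be the normalised complex of $\mathcal C^+$, completed in the same way.

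**Lemma 4.2.** *It suffices to prove Theorem 1.2 for cycles in $\widehat{CH}(\mathcal C)$ and in the corresponding complex for $\mathbf U$.*

*Proof.* Both sides of (1.1) and (1.2) are chain maps on the normalised complexes. For $\mathfrak p$ and $\mathfrak q$ this is (C2). In (3.2), an operation containing an undistinguished $\mathbf e^+$ has at least three inputs, and so vanishes.

Multiply $x$ by a power of $T$ so that it is defined over $\Lambda_0$. Apply $\mathfrak f$, and insert the bounding cochains in all gaps. The result $jx$ is a cycle of $\overline{CH}(\mathcal C^+)$, because the curvature $\lambda\mathbf e^+$ acts by zero on normalised chains.

By definition $\mathfrak p(x)=\mathfrak p(jx)$. We have $Z(x,y)=Z(jx,jy)$, because $j$ commutes with cutting cyclic words. The class of $j(\mathfrak q(a)\cap x)$ is that of $\mathfrak q(a)\cap jx$, by naturality of the cap product.

It remains to see that $\widehat{CH}(\mathcal C)\to\overline{CH}(\mathcal C^+)$ is a quasi-isomorphism. Filter by energy, and then by degree. Both filtrations are complete, so we may keep only the terms of energy zero without bulk insertions. These define uncurved categories, for which normalisation is a quasi-isomorphism. The quotient $\mathcal C^+/\mathcal C$ is acyclic, since $d\mathbf f=\mathbf e^+$ there. The length filtration now gives the claim. ∎

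From now on there are no adjoined units and no bounding cochains.

## 5. The residue formula

### 5.1. Two moduli spaces

Let $\mathcal N$ be either of the following moduli spaces of stable maps. We write $w$ for its boundary input.

**(A)** Annuli with one boundary circle on $\mathbf L$ and the other on $\mathbf U$. The circles carry the words $x$ and $y$, and $w=x\otimes y$.

**(B)** Discs with boundary word $w=x$ and two special interior points, which carry closed forms $g$ and $a$.

We define a map $\zeta$ from $\mathcal N$ to the closed unit disc $\mathbb D$.

In case (A), forget the map and all points except $x_0,y_0$, and stabilise. The moduli space of such curves is a disc with one corner.

- One interior point represents two discs joined at an interior node.
- The smooth part of the boundary represents a strip with its ends identified. It is parametrised by the horizontal displacement from $x_0$ to $y_0$.
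- The corner represents a cycle of two strips, each with one marked point.

Identify this space with $\mathbb D$, smoothly away from the corner. We send the corner to $1$, and use the gluing parameter of the interior node as the coordinate near $0$.

In case (B), take the disc component to which $g$ is attached. Replace points on other components by the nodes through which they are attached. Put $g$ at $0$ and $x_0$ at $1$, and let $\zeta$ be the position of $a$.

In both cases $\zeta$ depends only on the domain, so it is defined on Kuranishi charts. By (K1), it is smooth away from $\zeta^{-1}(1)$.

Every boundary circle carries a marked point, so none can shrink away. The faces of $\mathcal N$ are therefore of two kinds.

- On a *bubbling face*, a disc splits off with a possibly empty run of inputs from one circle and no special interior point. The face is a fibre product $\mathcal N'\times\mathcal M$ with a smaller space $\mathcal N'$ of the same type, and $\zeta$ is pulled back from $\mathcal N'$. If the disc carries the distinguished letter, the node takes over that role.
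- On an *outer face*, $|\zeta|=1$. In case (A), an arc between the two circles is pinched, and the face is a space of strips with both ends at one intersection point $\xi$. In case (B), a disc carrying $a$ splits off, and the face is a fibre product $\mathcal M^{\mathfrak p}\times\mathcal M$.

The locus $\mathcal D=\zeta^{-1}(0)$ consists of curves with a *separating* interior node. Such a node separates the two circles in case (A), and separates both special points from the boundary in case (B). Near a curve with $r$ separating nodes,
$$\zeta=v\,t_1\cdots t_r,\tag{5.1}$$
where the $t_i$ are their gluing parameters and $v$ is smooth and nowhere zero. So $\mathcal D$ is a normal crossing divisor, given locally by $z_1\cdots z_r=0$.

The normalisation of $\mathcal D$ records a choice of one separating node. It is
$$\widetilde{\mathcal D}=\mathcal M^{\mathfrak p}\times_X\mathcal M^{\mathfrak p}\quad\text{in case (A)},\qquad \widetilde{\mathcal D}=\mathcal M^{\rm sph}\times_X\mathcal M^{\mathfrak p}\quad\text{in case (B)}.\tag{5.2}$$
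Here $\mathcal M^{\rm sph}$ parametrises spheres carrying $g$, $a$ and the node.

**Lemma 5.1.** *There are data on the spaces $\mathcal N$ with the following properties.*

1. *On a bubbling face they are the fibre product of the data on $\mathcal N'$ with disc data.*
2. *On an outer face they are the disc data in case (A), and the fibre product of $\mathfrak p$-data with disc data in case (B).*
3. *The perturbed zero set is transversal to all strata of $\mathcal D$.*

*Proof.* Use induction on the energy, and then on the number of marked points, counting interior points twice. Conditions (1) and (2) prescribe the data on every face. The fibre products exist because disc data are submersive at the node.

Consider a corner, which parametrises curves with two boundary nodes. By (C1) and the inductive hypothesis, both adjacent faces induce on it the fibre product of the data on its components. This includes a cycle of two strips, where both induce the direct product of two disc data. So (K2) extends the data over $\mathcal N$.

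The outer faces do not meet $\mathcal D$. On a bubbling face, the perturbed zero set submerses onto that of $\mathcal N'$, so (3) holds on its collar by induction. Elsewhere the derivative of the perturbation in the parameter direction is onto. This gives transversality to every stratum at once. ∎

### 5.2. Two applications of Stokes' theorem

Choose a closed $1$-form $\eta_0$ on $\mathbb D\setminus\{0\}$ which equals $d\arg\zeta/2\pi$ near $0$ and vanishes near $1$. Put $\eta=\zeta^*\eta_0$.

On $\partial\mathbb D\setminus\{1\}$ we have $\eta_0=d\chi$, where $\chi$ is $0$ near the initial end and $1$ near the final end. Pull $\chi$ back to each outer face and extend it by continuity. On a face mapped entirely to $1$, set $\chi=0$. Such faces occur in case (B), when $x_0$ and $a$ split off together. Then $\chi$ is smooth on each outer face, and $\eta=d\chi$ there.

Where two outer faces meet, the two values of $\chi$ agree unless $\zeta=1$. Let $\mathcal W$ be the union of the corners at which they differ, oriented as the boundary of the face on which $\chi=1$. It has the following description.

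- In case (A), $\mathcal W$ consists of the cycles of two strips, one carrying $x_0$ and the other $y_0$. Smoothing one node or the other sends the displacement to $+\infty$ or $-\infty$.
- In case (B), $\mathcal W$ consists of chains of three discs, carrying $g$, $x_0$ and $a$ in that order. On the middle disc, reading from the node towards $g$, the node towards $a$ comes before $x_0$.

**Proposition 5.2.** *If $w$ is a cycle, then $\int_{\widetilde{\mathcal D}}\Theta=\int_{\mathcal W}\Theta$.*

*Proof.* Let $\partial_{\rm out}$ be the disjoint union of the outer faces, and define
$$K_1(w)=\int_{\mathcal N}\eta\wedge\Theta,\qquad K_2(w)=\int_{\partial_{\rm out}}\chi\,\Theta.$$
By (5.1) and (K1), near $\mathcal D$ the form $\eta$ differs from $\sum_i d\arg z_i/2\pi$ by a smooth form. By Lemma 5.1(3), the $z_i$ are part of a coordinate system on the perturbed zero set. Hence $\eta$ is integrable, and has residue $1$ along each branch of $\mathcal D$.

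Using a partition of unity, apply Stokes' theorem in each chart outside the sets $|z_i|<\varepsilon$, and let $\varepsilon\to0$. This gives
$$\int_{\widetilde{\mathcal D}}\Theta=\int_{\partial\mathcal N}\eta\wedge\Theta+\int_{\mathcal N}\eta\wedge d\Theta .$$
On a bubbling face, integrating first over the disc applies $\mathfrak m$ to a run of inputs. These terms and the term with $d\Theta$ together make up the Hochschild differential. Therefore
$$\int_{\widetilde{\mathcal D}}\Theta=\int_{\partial_{\rm out}}d\chi\wedge\Theta\pm K_1(\delta w).\tag{5.3}$$

Now apply Stokes' theorem to $\chi\Theta$ on $\partial_{\rm out}$. The corners shared with bubbling faces, together with $\chi\,d\Theta$, again make up the Hochschild differential. A corner between two outer faces occurs twice, with opposite orientations, and so is weighted by the difference of the two values of $\chi$. Therefore
$$\int_{\partial_{\rm out}}d\chi\wedge\Theta=\int_{\mathcal W}\Theta\pm K_2(\delta w).\tag{5.4}$$
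Since $\delta w=0$, the proposition follows from (5.3) and (5.4). ∎

### 5.3. Proof of Theorem 1.2

By Lemma 5.1, the data on $\mathcal W$ are fibre products of disc data and $\mathfrak p$-data. By (K3), the integral over $\mathcal W$ is (3.2) in case (A). In case (B) it is $\int_Xg\wedge\mathfrak p(\mathfrak q(a)\cap x)$.

The space $\widetilde{\mathcal D}$ has two systems of data. One is induced from $\mathcal N$. The other is the fibre product (5.2), formed from the $\mathfrak p$-data and from any data on $\mathcal M^{\rm sph}$. All faces of $\widetilde{\mathcal D}$ are bubbling faces, and both systems use disc data on the bubble.

The induction in Lemma 5.1 therefore gives data on $[0,1]\times\widetilde{\mathcal D}$ joining the two systems, again with disc data on the bubbles. By Stokes' theorem, the two integrals of $\Theta$ differ by a functional of $\delta w$. They thus agree on cycles.

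With the fibre product data, the integral is $\int_X\mathfrak p(x)\wedge\mathfrak p(y)$ in case (A). In case (B) it is the bulk-deformed three-point invariant of $g$, $a$ and $\mathfrak p(x)$, which is $\int_X(g*a)\wedge\mathfrak p(x)$.

Proposition 5.2 and Lemma 4.2 now give (1.1) and (1.2). The signs are checked in the next section. ∎

## 6. Orientation and sign

We use graded determinant lines, as in [Se, §11] and [FOOO1, Chapter 8]; explicit formulas are in [O]. An intersection point $\xi$ has an orientation line $o_\xi$, the determinant of a cap, whose parity is $\deg\xi$.

Let $\bar\partial_u$ be the linearised operator on a disc. Capping its corners and using the relative spin structure trivialises $\det\bar\partial_u$ tensored with the lines of the corners. Each boundary marked point contributes a further odd line, which is kept next to its input.

With this rule, splitting off a disc produces the Koszul sign for shifted degrees. This is the source of the signs in $\mathfrak m$, $\mathfrak p$ and $\mathfrak q$. Interior points and interior nodes contribute complex lines. Case (B) involves only discs and spheres, so it needs nothing further.

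**Annuli.** Cap the corners, trivialise the background bundle, and degenerate the operator by pinching the core circle. This gives
$$\det\bar\partial_u\cong\det\bar\partial_1\otimes\det\bar\partial_2\otimes(\det TX)^{-1},$$
where $\bar\partial_1,\bar\partial_2$ are operators on discs. We use it to orient $\det\bar\partial_u$.

The choices do not matter. Changing the trivialisation of the background bundle changes the spin structures on both circles, and hence changes the sign twice. Changing the trivialisation of $TX$ along the core moves a complex determinant line from one disc to the other.

Orient the domain moduli by $\zeta$ and by the odd lines of the undistinguished points. Pinching commutes with splitting off a disc, so the bubbling faces carry the signs of $\delta$. By construction, $\widetilde{\mathcal D}$ has the fibre product orientation.

**Comparison with the supertrace.** Consider an outer face with node at $\xi$. Regarded as an operator on a strip, the capped operator has $\det\bar\partial_u\cong o_\xi\otimes o_\xi^{-1}$. Taking the supertrace contracts these two lines, and so gives a second orientation.

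The passage from this face to $\mathcal W$ is an ordinary breaking of strips, which has the Koszul sign. It therefore suffices to show that the ratio of the two orientations depends only on $n$.

The ratio is unchanged by deforming the operator. It is also unchanged by splitting off discs, since both rules orient these by their spin structures. Push the Maslov index and the spin structure of each boundary condition into such a disc. What remains is $\bar\partial$ on the trivial bundle, with constant transversal boundary conditions $T_\xi L$ and $T_\xi U$. This model is also central to [AFOOO, §21].

The model operator has index zero. A solution has zero area, so it is constant, and hence zero by transversality. The operator is therefore invertible on the strip and on every annulus, including the pinched one.

The pinched annulus counts with the intersection sign of $T_\xi L$ and $T_\xi U$. The strip induces the identity of $o_\xi$, so it counts with $(-1)^{\deg\xi}$. The degree modulo $2$ is the intersection sign up to a constant depending on $n$, and the claim follows.

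Finally, the remaining normalisations move a fixed line past a whole word. They contribute signs depending only on $n$ and on the parities of the arguments, as Theorem 1.2 allows.

# Part 3. Applications

## 7. Proof of Theorem 1.1

Taking $g=1$ in (1.2) gives
$$\int_Xa\wedge\mathfrak p(x)=\pm\tau(\mathfrak q(a)\cap x).$$
By Lemma 4.1, $\ker\mathfrak q$ is therefore the orthogonal complement of the image of $\mathfrak p$. So if $\mathfrak q$ is injective, then $\mathfrak p$ is onto, and the hypothesis holds.

Now write $1=\mathfrak p(\sigma)$, where $\sigma=\sum_\lambda\sigma_\lambda$ is homogeneous and $\sigma_\lambda\in HH_*(\mathcal L_\lambda)$. Let $\mathcal B$ be the category of any finite set of branes that are transversal to $\mathbf L$ and have potential value $\lambda$. By (1.1) and Lemma 3.1, every $y\in HH_*(\mathcal B)$ satisfies
$$\tau(y)=\int_X\mathfrak p(\sigma)\wedge\mathfrak p(y)=\pm Z(\sigma_\lambda,y).\tag{7.1}$$
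By Lemma 4.1, $Z(\sigma_\lambda,-)$ is a quasi-isomorphism. The same lemma gives $\mathcal F\simeq\mathcal F^\vee$ for the category $\mathcal F$ containing $\mathcal L_\lambda$ and $\mathcal B$. So Proposition 3.2 applies with $\mathcal A=\mathcal L_\lambda$.

**Proof of (1).** If the Lagrangian of $U$ already occurs in $\mathbf L$, first replace $U$ by a transversal Hamiltonian translate. Take $\mathcal B=\{U\}$. By Proposition 3.2(1), $\mathcal L_\lambda$ split-generates $U$, so $D^\pi(\mathcal L_\lambda)\to D^\pi(\mathcal F_\lambda)$ is an equivalence [Se, Corollary 4.9].

If $\mathcal L_\lambda$ is empty, then (7.1) says that the quasi-isomorphism $\tau$ is zero. Hence $HF(U,U)=0$.

**Proof of (2).** Let $\mathcal B_\lambda$ be the image of $\mathcal L_\lambda$ under a Hamiltonian isotopy that makes it transversal to $\mathbf L$. By Proposition 3.2(2), $\mathcal L_\lambda$ is smooth, and $Z$ identifies $HH_*(\mathcal L_\lambda)$ with $HH_*(\mathcal B_\lambda)^\vee$.

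**Proof of (3).** Suppose that $x=\sum x_\lambda$ is homogeneous and $\mathfrak p(x)=0$. By (1.1) and Lemma 3.1, $Z(x_\lambda,-)$ vanishes on $HH_*(\mathcal B_\lambda)$. So $x_\lambda=0$ for every $\lambda$, and $\mathfrak p$ is injective.

Taking $x=\sigma$ in (1.2) gives $\int_Xg\wedge a=\pm\int_Xg\wedge\mathfrak p(\mathfrak q(a)\cap\sigma)$ for all $g$. Thus, for homogeneous $a$,
$$\mathfrak p(\mathfrak q(a)\cap\sigma)=\pm a .$$
Hence $\mathfrak p$ is onto and $\mathfrak q$ is injective. By Lemma 4.1, the target of $\mathfrak q$ is dual to the source of $\mathfrak p$, so it has the same dimension as $H^*(X;\Lambda)$. Therefore $\mathfrak q$ is an isomorphism as well. ∎
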